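\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\theoremstyle{plain} \newtheorem{theorem}{Theorem}[section]
\theoremstyle{plain} \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{plain} \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition} \newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark} \newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\St}{St}

\begin{document}

\title{Continued fractions of convex sets and Lipschitz selections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The balanced refinements of a convex set-valued map on a metric
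  space are the approximants of a branched continued fraction.
  Shvartsman conjectured that a bounded number of refinements produces
  a Lipschitz set-valued map. This is disproved in $\R^3$, for any
  number of steps and any constants. A substitute is established for
  $m$-dimensional sets in a Hilbert space: if the $(2m+1)$th
  approximant has non-empty values, then the map contains a Lipschitz
  one with constant $O(m^{5/2})$, and with more steps the optimal
  constant is identified. This yields finiteness principles for
  Lipschitz selections with constants polynomial in the dimension.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The existence of Lipschitz selections of set-valued maps has been
studied since the 1980s, largely because of its role in Whitney's
extension problem. If $F$ assigns to each point $x$ of a metric space
$(M,\rho)$ a compact convex set $F(x)$ of dimension at most $m$ in a
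Banach space $X$, then a selection of $F$ is a map $f:M\to X$ with
$f(x)\in F(x)$ for all $x$. Put $n=\min(m+1,\dim X)$. The finiteness
principle of Fefferman and Shvartsman \cite{fef:shv18} states that $F$
has a $\gamma$-Lipschitz selection, with $\gamma$ depending only on
$m$, if its restriction to every set of at most $2^n$ points has a
$1$-Lipschitz selection. The number $2^n$ is sharp. Earlier cases are
treated in \cite{shv02} and \cite{fef:isr:lul16}. The proof in
\cite{fef:shv18} is long and gives no explicit value of $\gamma$, and
we are not aware of a bound polynomial in $m$, even if $2^n$ is
replaced by a larger number.

The central object of that proof is a core of $F$, that is, a convex
set-valued map that is contained in $F$ and is Lipschitz in the
Hausdorff metric. Shvartsman \cite{shv22} proposed to obtain a core by
repeating one simple operation, the balanced refinement
\begin{equation}
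  \label{eq:refine}
  F^{[k]}(x)=\bigcap_{y\in M}
  \big(F^{[k-1]}(y)+\lambda_k\rho(x,y)B\big)\,,\qquad F^{[0]}=F\,,
\end{equation}
where $B$ is the closed unit ball of $X$. He conjectured that, under
the hypothesis of the finiteness principle, $F^{[n]}$ is a core with
Lipschitz constant $\gamma$ for suitable
$\lambda_1,\dots,\lambda_n,\gamma$ depending only on $m$. He proved
this for $m=1$ and for $\dim X=2$.

Since polarity turns intersections into convex hulls,
\eqref{eq:refine} is a branched version of the continued fractions of
convex sets introduced by Molchanov \cite{mol15}, see also
\cite{polar26}. Such fractions cannot be evaluated. They are
controlled in \cite{mol15} by the monotonicity of the approximants and
by a Lipschitz bound for the polarity, which holds for sets containing
a ball, is proved by a dilation argument and is then iterated. We
use this dilation argument in Lemma~\ref{lemma:fat}. Our sets need not
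contain any ball, but a similar bound holds for their sections
in one direction at a time, at the scale where the set
contains a long segment.

Section~\ref{sec:cores} shows that, if $X$ is a Hilbert
space, the existence of a core can be read off a single approximant.
The $(2m+2)$th approximant with the constant term $\lambda$ is
contained in the limit of the fraction with the constant term
$110(m+1)^{5/2}\lambda$, see Corollary~\ref{cor:sandwich}. If the
number of steps is allowed to be larger, but still independent of $M$
and $F$, then a core exists with any constant greater than
$\sqrt n\,\lambda$, see Theorem~\ref{thr:sharp}. The factor $\sqrt n$
is the best possible.

These results are applied to selections in
Section~\ref{sec:selections}. The finiteness principle holds in
Hilbert spaces with the constant $160(m+1)^3$ if sets of
$(m+1)^{2m+2}$ points are tested, and with a constant linear in $m$ if
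larger sets are tested. For subsets of the line, the infimum of the
attainable constants is exactly $\sqrt n$. The proofs do not rely on
\cite{fef:shv18}, but some of the ideas come from there and from
\cite{fef:isr:lul16}. These are the induction on directions in which
the sets are large, the use of a stopping scale, the application of
Helly's theorem in Lemma~\ref{lemma:helly}, and the passage from cores
to selections by the Steiner point.

Section~\ref{sec:counterexample} disproves Shvartsman's conjecture.
Already in the Euclidean space $\R^3$, no number of refinements and no
choice of constants guarantees a core, even if all sets $F(x)$ have a
common point. The example reproduces at every step the situation in
which the Lipschitz bound for the polarity degenerates, namely two
balls that touch.

\section{Refinements as continued fractions}
\label{sec:refinements}

From now on, $X$ is a real \emph{Hilbert space}, $\sK_m(X)$ is the
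family of its non-empty compact convex subsets of dimension at most
$m$, and $n=\min(m+1,\dim X)$. The Hausdorff distance is denoted by
$\rho_H$ and the support function of $K$ by $s_K$. For a unit vector
$u$, the orthogonal projection onto $u^\perp$ is denoted by $P_u$.
Inclusions between set-valued maps are understood pointwise.

\begin{definition}
  A set-valued map $G$ on $M$ is \emph{$\gamma$-Lipschitz} if
  \begin{displaymath}
    G(x)\subset G(y)+\gamma\rho(x,y)B\,,\qquad x,y\in M\,.
  \end{displaymath}
  A \emph{$\gamma$-core} of $F:M\to\sK_m(X)$ is a $\gamma$-Lipschitz
  map $G:M\to\sK_m(X)$ with $G\subset F$.
\end{definition}

The map $F^{[k]}$ given by \eqref{eq:refine} is called the \emph{$k$th
  approximant}. Its values are compact, convex and possibly empty. If
all $\lambda_k$ equal $\lambda$, it is written as $F_\lambda^{[k]}$.

\begin{remark}
  Let $K^*$ be the polar of $K$ and let $\bigvee$ denote the closed
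  convex hull of the union. If the origin is placed in $F^{[k]}(x)$,
  then
  \begin{displaymath}
    F^{[k]}(x)=\Big(\bigvee_{y\in M}
    \big(\lambda_k\rho(x,y)B+F^{[k-1]}(y)\big)^*\Big)^*\,.
  \end{displaymath}
  Thus, \eqref{eq:refine} is a continued fraction in which two
  additions alternate, as proposed at the end of \cite[Sec.~4]{mol15},
  and which branches over the points of $M$.
\end{remark}

\begin{lemma}
  \label{lemma:limit}
  The approximants $F_\lambda^{[k]}$ decrease, and their intersection
  $F_\lambda^{[\infty]}$ contains every $\lambda$-core of $F$. If it
  is non-empty at some point, then it is a $\lambda$-core.
\end{lemma}
\begin{proof}
  The choice $y=x$ in \eqref{eq:refine} yields the monotonicity, and a
  $\lambda$-core lies in all approximants by induction. If $\xi\in
  F_\lambda^{[\infty]}(x)$, then the compact sets
  $F_\lambda^{[k]}(y)\cap(\xi+\lambda\rho(x,y)B)$ are non-empty and
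  decrease in $k$, so they have a common point.
\end{proof}

Only the following property of the approximants is needed to construct
cores.

\begin{definition}
  Maps $\Gamma_0,\dots,\Gamma_k:M\to\sK_m(X)$ form a
  \emph{$\lambda$-chain} of length $k$ if
  \begin{displaymath}
    \Gamma_j(x)\subset\Gamma_{j-1}(y)+\lambda\rho(x,y)B\,,
    \qquad x,y\in M,\; 1\leq j\leq k\,.
  \end{displaymath}
\end{definition}

A chain is decreasing. If $F_\lambda^{[k]}$ has non-empty values, then
$F_\lambda^{[0]},\dots,F_\lambda^{[k]}$ is a $\lambda$-chain.
Conversely, a $\lambda$-chain with $\Gamma_0=F$ satisfies
$\Gamma_j\subset F_\lambda^{[j]}$. By rescaling the metric, it is
always possible to let $\lambda=1$.

\section{Construction of cores}
\label{sec:cores}

The following condition replaces the requirement that a set contains a
ball. Let $u$ be a unit vector, $\sigma>0$ and $\ell>1$. A convex set
$K$ is \emph{$(\ell,\sigma)$-thick at $c$ along $u$} if it meets both
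balls
\begin{displaymath}
  c+\ell\sigma u+\sigma B\qquad\text{and}\qquad
  c-\ell\sigma u+\sigma B\,.
\end{displaymath}
For a convex body $K$ containing the origin, the section $K\cap
u^\perp$ is the two-term continued fraction $(\R u+K^*)^*$. The next
lemma is a counterpart of \cite[Lemma~3.1]{mol15} for this fraction.

\begin{lemma}
  \label{lemma:slice}
  Let $K\in\sK_m(X)$ be $(\ell,\sigma)$-thick at $c$ along $u$, and
  let $H=c+u^\perp$. Then $K\cap H$ belongs to $\sK_{m-1}(X)$ and
  meets $c+\sigma B$. If $R\geq\sigma$ and $\eta\in K\cap(c+RB)$, then
  there exists $\zeta\in K\cap H\cap(c+RB)$ such that
  \begin{displaymath}
    \|P_u(\zeta-\eta)\|\leq
    \frac{R+\sigma}{(\ell-1)\sigma}\,|\langle\eta-c,u\rangle|\,.
  \end{displaymath}
\end{lemma}
\begin{proof}
  Let $c=0$. There are $a_\pm\in K$ with $\|P_ua_\pm\|\leq\sigma$ and
  $\pm\langle a_\pm,u\rangle\geq(\ell-1)\sigma$. Hence $K$ is not
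  contained in $H$, and the segment $[a_-,a_+]$ crosses $H$ in $\sigma
  B$. By symmetry, assume that $s=\langle\eta,u\rangle\geq0$. Put
  $t=s/(s-\langle a_-,u\rangle)$ and $\zeta=(1-t)\eta+ta_-$. Then
  $\zeta\in K\cap H$, so that $\zeta=(1-t)P_u\eta+tP_ua_-\in RB$.
  Finally, $\|P_u(\zeta-\eta)\|\leq t(R+\sigma)$ and $t\leq
  s/((\ell-1)\sigma)$.
\end{proof}

At each point of $M$ there is a scale at which one term of a chain is
thick and a later term is small.

\begin{lemma}
  \label{lemma:scale}
  Let $\Gamma_i,\Gamma_{i+1},\Gamma_{i+2}$ be consecutive terms of a
  $1$-chain, let $\ell>1$, and define
  \begin{equation}
    \label{eq:r}
    r(x)=\inf_{w\in M}
    \Big(\frac{\diam\Gamma_{i+1}(w)}{2\ell}+\rho(x,w)\Big)\,.
  \end{equation}
  Then $r$ is $1$-Lipschitz and
  \begin{equation}
    \label{eq:close}
    \|\xi-\xi'\|\leq\rho(x,y)+2\ell r(y)\,,\qquad
    \xi\in\Gamma_{i+2}(x),\;\xi'\in\Gamma_{i+2}(y)\,.
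  \end{equation}
  If $\xi\in\Gamma_{i+1}(z)$ and $0<\sigma\leq r(z)/2$, then there is
  a unit vector $u$ such that $\Gamma_i(x)$ is $(\ell,\sigma)$-thick
  at $\xi+\ell\sigma u$ along $u$ whenever $\rho(x,z)\leq\sigma$.
\end{lemma}
\begin{proof}
  The function $r$ is an infimum of $1$-Lipschitz functions. For each
  $w\in M$,
  \begin{displaymath}
    \|\xi-\xi'\|\leq\rho(x,w)+\diam\Gamma_{i+1}(w)+\rho(y,w)
    \leq\rho(x,y)+\diam\Gamma_{i+1}(w)+2\ell\rho(y,w)\,,
  \end{displaymath}
  whence \eqref{eq:close}. Since $\diam\Gamma_{i+1}(z)\geq4\ell\sigma$,
  the convex set $\Gamma_{i+1}(z)$ contains a segment
  $[\xi,\xi+2\ell\sigma u]$ with $\|u\|=1$. Both of its end-points lie
  within distance $\rho(x,z)$ of $\Gamma_i(x)$.
\end{proof}

For a $1$-Lipschitz function $r:M\to[0,\infty)$, denote
\begin{displaymath}
  U_z=\{x\in M:\;\rho(x,z)<r(z)/2\}\,,
\end{displaymath}
and note that $r(z)/2<r(x)<3r(z)/2$ for $x\in U_z$. The following
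lemma glues cores defined on these balls. It needs no bound on their
overlap, and it increases the constant additively.

\begin{lemma}
  \label{lemma:glue}
  Let $r:M\to[0,\infty)$ be $1$-Lipschitz, $\gamma\geq1$ and
  $\beta\geq0$. Let $C,F:M\to\sK_m(X)$ satisfy $C\subset F$ and
  \begin{equation}
    \label{eq:coarse}
    C(x)\subset C(y)+(\rho(x,y)+\beta r(y))B\,,\qquad x,y\in M\,.
  \end{equation}
  Assume that, for each $z$ with $r(z)>0$, the restriction of $F$ to
  $U_z$ has a $\gamma$-core $G_z$ such that
  \begin{equation}
    \label{eq:near}
    \rho_H(G_z(x),C(x))\leq\beta r(x)\,,\qquad x\in U_z\,.
  \end{equation}
  Then $F$ has a $(\gamma+11\beta)$-core $G$ with $G(x)=C(x)$ whenever
  $r(x)=0$.
\end{lemma}
\begin{proof}
  For $t\in(0,1]$ and $r(x)>0$, let
  $Z(x,t)=\{z:\rho(x,z)<tr(z)/2\}$, which contains $x$, and put
  \begin{displaymath}
    g(x,t,\theta)=\sup_{z\in Z(x,t)}s_{G_z(x)}(\theta)\,.
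  \end{displaymath}
  If $r(x)=0$, put $g(x,t,\theta)=s_{C(x)}(\theta)$. The function $g$
  is monotone in $t$, sublinear in $\theta$ and dominated by
  $s_{F(x)}(\theta)$. Therefore $\int_0^1g(x,t,\theta)\,dt$ is the
  support function of a non-empty compact convex set $G(x)\subset
  F(x)$.

  Fix $x,y\in M$ and a unit vector $\theta$, which is omitted from the
  notation, and let $\delta=\rho(x,y)$. By \eqref{eq:coarse} and
  \eqref{eq:near}, for all $t$ and $t'$,
  \begin{equation}
    \label{eq:crude}
    g(x,t)-g(y,t')\leq\delta+\beta(r(x)+2r(y))
    \leq\delta+\beta(3r(x)+2\delta)\,.
  \end{equation}
  If $\delta\geq r(x)/3$, then the right-hand side is at most
  $(1+11\beta)\delta$, which suffices.

  Otherwise, $r(y)>0$ and $\tau=3\delta/r(x)<1$. Let $t\leq1-\tau$ and
  $z\in Z(x,t)$. Then $\delta=\tau r(x)/3\leq\tau r(z)/2$, so that
  $z\in Z(y,t+\tau)$. Since $x,y\in U_z$ and $G_z$ is
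  $\gamma$-Lipschitz, we obtain $g(x,t)\leq g(y,t+\tau)+\gamma\delta$.
  Integrate this over $t\in(0,1-\tau]$, and apply \eqref{eq:crude} to
  the two remaining intervals of length $\tau$. This gives
  \begin{displaymath}
    s_{G(x)}-s_{G(y)}\leq(1-\tau)\gamma\delta
    +\tau\Big(\delta+\frac{11}{3}\beta r(x)\Big)
    \leq(\gamma+11\beta)\delta\,.\qedhere
  \end{displaymath}
\end{proof}

In the following denote $\gamma_m=110(m+1)^{5/2}$.

\begin{theorem}
  \label{thr:poly}
  If $\Gamma_0,\dots,\Gamma_{2m+1}$ is a $\lambda$-chain in
  $\sK_m(X)$, then $\Gamma_0$ has a $\gamma_m\lambda$-core $G$. If, in
  addition, $x_0\in M$ and $\xi_0\in X$ satisfy
  $\xi_0\in\Gamma_{2m+1}(y)+\lambda\rho(x_0,y)B$ for all $y\in M$,
  then $G$ can be chosen so that $\xi_0\in G(x_0)$.
\end{theorem}
\begin{proof}
  Let $\lambda=1$. Define
  \begin{displaymath}
    b_0=1,\qquad b_m=\sqrt{1+1/m}\;b_{m-1}+220m^{3/2}\,.
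  \end{displaymath}
  Then $b_m/\sqrt{m+1}\leq b_{m-1}/\sqrt m+220m$, whence
  $b_m\leq\sqrt{m+1}\,(1+110m(m+1))\leq\gamma_m$. We prove by
  induction on $m$, for all metric spaces at once, that a $b_m$-core
  exists. If $m=0$, then all sets are singletons, and
  $\Gamma_0=\Gamma_1$ is the required core.

  Let $m\geq1$, and define $r$ by \eqref{eq:r} with $i=2m-1$ and
  $\ell=5m^{3/2}$. Choose $\xi_x\in\Gamma_{2m+1}(x)$ for each $x$. Fix
  $z$ with $r(z)>0$, and let $\sigma=r(z)/2$. By
  Lemma~\ref{lemma:scale}, there is a unit vector $u$ such that all
  sets $\Gamma_j(x)$ with $j\leq2m-1$ and $x\in U_z$ are
  $(\ell,\sigma)$-thick at $c=\xi_z+\ell\sigma u$ along $u$. For these
  $j$ and $x$, put
  \begin{displaymath}
    S_j(x)=\Gamma_j(x)\cap(c+u^\perp)\cap(c+R_jB)\,,\qquad
    R_j=(4m-1-2j)\sigma\,.
  \end{displaymath}
  These sets belong to $\sK_{m-1}(X)$ by Lemma~\ref{lemma:slice}.

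  Let $x,y\in U_z$, $j\geq1$ and $\xi\in S_j(x)$. Choose
  $\eta\in\Gamma_{j-1}(y)$ with $\|\eta-\xi\|\leq\rho(x,y)<2\sigma$.
  Then $\eta\in c+R_{j-1}B$. Since
  \begin{displaymath}
    \frac{R_{j-1}+\sigma}{(\ell-1)\sigma}\leq\frac{4m}{\ell-1}
    \leq m^{-1/2}\,,
  \end{displaymath}
  Lemma~\ref{lemma:slice} provides $\zeta\in S_{j-1}(y)$ such that
  \begin{displaymath}
    \|\zeta-\xi\|\leq\|P_u(\eta-\xi)\|
    +m^{-1/2}|\langle\eta-\xi,u\rangle|
    \leq\sqrt{1+1/m}\;\rho(x,y)\,.
  \end{displaymath}
  Thus, $S_0,\dots,S_{2m-1}$ is a $\sqrt{1+1/m}$-chain on $U_z$. By
  the induction assumption, $S_0$ has a core $G_z$ with the constant
  $\sqrt{1+1/m}\;b_{m-1}$.

  If $x\in U_z$, then $\sigma<r(x)$. By \eqref{eq:close}, the distance
  from each point of $G_z(x)$ to $\xi_x$ is at most
  \begin{displaymath}
    R_0+\ell\sigma+\|\xi_z-\xi_x\|\leq(4m+3\ell+1)r(x)
    \leq20m^{3/2}r(x)\,.
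  \end{displaymath}
  Hence Lemma~\ref{lemma:glue} applies with $C(x)=\{\xi_x\}$ and
  $\beta=20m^{3/2}$, and yields a $b_m$-core of $\Gamma_0$.

  For the second statement, choose the points $\xi_x$ so that
  $\|\xi_x-\xi_0\|\leq\rho(x,x_0)$, and replace $r(x)$ by
  $\min(r(x),\rho(x,x_0))$. The new function is $1$-Lipschitz and
  smaller, so the thickness is preserved. Inequality \eqref{eq:close}
  remains true for $\xi_x$ and $\xi_y$, since
  $\|\xi_x-\xi_y\|\leq\rho(x,y)+2\rho(y,x_0)$. The above argument now
  produces a core with $G(x_0)=\{\xi_0\}$.
\end{proof}

In view of Lemma~\ref{lemma:limit}, one approximant can be placed
between two limits. This may be compared with the convergence
criterion in \cite[Th.~4.3]{mol15}, which also involves a single
approximant.

\begin{corollary}
  \label{cor:sandwich}
  For every $F:M\to\sK_m(X)$ and $\lambda>0$,
  \begin{displaymath}
    F_\lambda^{[\infty]}\subset F_\lambda^{[2m+2]}
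    \subset F_{\gamma_m\lambda}^{[\infty]}\,.
  \end{displaymath}
\end{corollary}

Longer chains make it possible to reach the optimal constant. The
fixed hyperplane is then replaced by hyperplanes that follow an
approximately Lipschitz map. Such a map is first made Lipschitz using
the dilation argument from the proof of \cite[Th.~4.1]{mol15}.

\begin{lemma}
  \label{lemma:fat}
  Let $0\leq e<R$, and let $C$ be a map from a metric space $U$ to
  $\sK_m(X)$ such that $C(x)\subset C(y)+(\rho(x,y)+e)B$ for all
  $x,y\in U$. Then
  \begin{displaymath}
    A(x)=\bigcap_{w\in U}\big(C(w)+(R+\rho(x,w))B\big)
  \end{displaymath}
  is $R/(R-e)$-Lipschitz, and $C(x)+(R-e)B\subset A(x)\subset
  C(x)+RB$.
\end{lemma}
\begin{proof}
  The inclusions are immediate. Let $a\in A(x)$ and
  $\delta=\rho(x,y)$. If $\delta>R-e$, then $a\in C(y)+(R+\delta)B$
  lies within distance $\delta+e\leq\delta R/(R-e)$ of $A(y)$.
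  Otherwise, choose $a_0\in C(x)$ with $\|a-a_0\|\leq R$, and let
  $\tau=\delta/(R-e)$ and $b=(1-\tau)a+\tau a_0$. For each $w$, the
  distance from $b$ to $C(w)$ is at most
  \begin{displaymath}
    (1-\tau)R+\tau e+\rho(x,w)=R-\delta+\rho(x,w)\leq R+\rho(y,w)\,.
  \end{displaymath}
  Hence $b\in A(y)$, while $\|b-a\|\leq\tau R$.
\end{proof}

\begin{theorem}
  \label{thr:sharp}
  For each $m\geq0$ and $\eps>0$, there exists $k=k(m,\eps)$ such that
  the following holds for all $M$ and $X$. If
  $\Gamma_0,\dots,\Gamma_k$ is a $\lambda$-chain in $\sK_m(X)$, then
  $\Gamma_0$ has a $(\sqrt n+\eps)\lambda$-core.
\end{theorem}
\begin{proof}
  Let $\lambda=1$ and use induction on $m$. If $m=0$ or $X=\{0\}$,
  then $k=1$ suffices. Otherwise, fix $\eps\in(0,1)$, let
  $i=k(m-1,\eps)$, and put
  \begin{displaymath}
    q=3/\eps,\qquad\ell=2+4q^i/\eps,\qquad t=\eps/\ell,\qquad
    L=\lceil12\ell^2/\eps^2\rceil\,.
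  \end{displaymath}
  We show that a chain of length $i+2+L$ yields a core with the
  constant
  \begin{equation}
    \label{eq:const}
    (1+\eps)\sqrt{1+(1+2\eps)^2(\sqrt{n-1}+\eps)^2}+110\eps\,.
  \end{equation}
  This is enough, since \eqref{eq:const} tends to $\sqrt n$ as
  $\eps\downarrow0$ for each $n\leq m+1$.

  Define $r$ by \eqref{eq:r} and consider the Minkowski average
  \begin{displaymath}
    C(x)=\frac1L\sum_{j=1}^L\Gamma_{i+2+j}(x)\subset\Gamma_{i+2}(x)\,.
  \end{displaymath}
  Passing from $x$ to $y$ lowers every index by one at the cost of
  $\rho(x,y)B$. By \eqref{eq:close},
  $\Gamma_{i+2}(y)\subset\Gamma_{i+2+L}(y)+2\ell r(y)B$. Therefore,
  \begin{equation}
    \label{eq:cesaro}
    C(x)\subset C(y)+\big(\rho(x,y)+2\ell L^{-1}r(y)\big)B\,.
  \end{equation}

  Fix $z$ with $r_0=r(z)>0$. Apply Lemma~\ref{lemma:scale} to a point
  of $\Gamma_{i+2}(z)$. It gives $c$ and $u$ such that $\Gamma_i(x)$
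  is $(\ell,r_0/2)$-thick at $c$ along $u$ for all $x\in U_z$, and, by
  \eqref{eq:close}, $C(x)\subset c+3\ell r_0B$. In view of
  \eqref{eq:cesaro}, Lemma~\ref{lemma:fat} applies on $U_z$ with
  $R=tr_0/2$ and $e=3\ell r_0/L\leq\eps R/2$. The resulting map $A$ is
  $(1+\eps)$-Lipschitz, and so is $\hat A=(1-t)A+tc$. Furthermore,
  \begin{equation}
    \label{eq:ahat}
    \rho_H(\hat A(x),C(x))\leq R+3\ell tr_0\leq4\eps r_0\,.
  \end{equation}
  Let $\sigma=tr_0$. A point $a\in\hat A(x)$ lies within distance $R$
  of $(1-t)a_0+tc$ for some $a_0\in C(x)\subset\Gamma_i(x)$. Apply the
  dilation with centre $a_0$ and ratio $t$ to the two points that
  witness the thickness of $\Gamma_i(x)$ at $c$. This shows that
  $\Gamma_i(x)$ is $(\ell/2,\sigma)$-thick at $a$ along $u$.

  Equip $M'=\{(x,a):x\in U_z,\,a\in\hat A(x)\}$ with the metric
  $\max(\rho(x,y),\|a-b\|)$. For $0\leq j\leq i$, put
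  \begin{displaymath}
    S_j(x,a)=\Gamma_j(x)\cap(a+u^\perp)\cap(a+R_jB)\,,\qquad
    R_j=q^{i-j}\sigma\,.
  \end{displaymath}
  These sets belong to $\sK_{m-1}(X)$ by Lemma~\ref{lemma:slice}. The
  choice of $\ell$ ensures that
  \begin{equation}
    \label{eq:tilt}
    R_0\leq\eps r_0\,,\qquad
    \frac{R_0+\sigma}{(\ell/2-1)\sigma}\leq\eps\,.
  \end{equation}

  We claim that $P_uS_0,\dots,P_uS_i$ is a $(1+2\eps)$-chain on $M'$.
  Let $j\geq1$ and $\xi\in S_j(x,a)$, and let $(y,b)\in M'$ be at
  distance $\delta$ from $(x,a)$. If $\delta>R_j/\eps$, then each
  $\zeta\in S_i(y,b)\subset S_{j-1}(y,b)$ satisfies
  $\|\zeta-\xi\|\leq\sigma+\delta+R_j\leq(1+2\eps)\delta$. Otherwise,
  choose $\eta\in\Gamma_{j-1}(y)$ with $\|\eta-\xi\|\leq\delta$. Then
  \begin{displaymath}
    \|\eta-b\|\leq R_j+2\delta\leq R_{j-1}\,,\qquad
    |\langle\eta-b,u\rangle|\leq2\delta\,.
  \end{displaymath}
  By Lemma~\ref{lemma:slice} and \eqref{eq:tilt}, there is $\zeta\in
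  S_{j-1}(y,b)$ with $\|P_u(\zeta-\eta)\|\leq2\eps\delta$. Hence
  $\|P_u(\zeta-\xi)\|\leq(1+2\eps)\delta$, which proves the claim.

  By the induction assumption in the space $u^\perp$, the map $P_uS_0$
  has a core $G'$ on $M'$ with the constant
  $\gamma'=(1+2\eps)(\sqrt{n-1}+\eps)$. Let $G_z(x)$ be the closed
  convex hull of the union of the sets
  \begin{displaymath}
    G'(x,a)+\langle a,u\rangle u\subset S_0(x,a)\,,\qquad
    a\in\hat A(x)\,.
  \end{displaymath}
  Then $G_z(x)\subset\Gamma_0(x)$. Given $a\in\hat A(x)$ and $y\in
  U_z$, there is $b\in\hat A(y)$ such that the distance $\delta$
  between $(x,a)$ and $(y,b)$ is at most $(1+\eps)\rho(x,y)$. When
  $(x,a)$ is replaced by $(y,b)$, the two summands above move by at
  most $\gamma'\delta$ and $\delta$ in orthogonal subspaces. Thus,
  $G_z$ is Lipschitz with the constant $(1+\eps)\sqrt{1+\gamma'^2}$.
  By \eqref{eq:ahat} and \eqref{eq:tilt},
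  \begin{displaymath}
    \rho_H(G_z(x),C(x))\leq5\eps r_0\leq10\eps r(x)\,.
  \end{displaymath}
  Since $2\ell/L\leq\eps$, Lemma~\ref{lemma:glue} applies with
  $\beta=10\eps$ and gives \eqref{eq:const}.
\end{proof}

\section{Lipschitz selections}
\label{sec:selections}

A map $F:M\to\sK_m(X)$ is said to have the \emph{$N$-point property}
if its restriction to each set of at most $N$ points admits a
$1$-Lipschitz selection. The following argument is known from
\cite{fef:isr:lul16,fef:shv18} and is included to keep track of $N$.
Let $N_0=0$ and $N_j=(m+1)N_{j-1}+1$ for $j\geq1$.

\begin{lemma}
  \label{lemma:helly}
  If $F$ has the $N_{k+1}$-point property, then there is a $1$-chain
  of length $k$ with $\Gamma_0=F$.
\end{lemma}
\begin{proof}
  For a finite $S\subset M$, let $\Gamma(x,S)$ be the set of values
  taken at $x$ by the $1$-Lipschitz selections on $S\cup\{x\}$. It is
  a compact convex subset of $F(x)$ and decreases in $S$. Let
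  $\Gamma_j(x)$ be the intersection of $\Gamma(x,S)$ over all $S$ with
  at most $N_j$ points. If $j\leq k$, then any $m+1$ of these sets
  have a common point. Hence $\Gamma_j(x)$ is non-empty by Helly's
  theorem in the affine hull of $F(x)$.

  Let $\xi\in\Gamma_j(x)$ and $y\in M$, and let $S_0,\dots,S_m$ have
  at most $N_{j-1}$ points each. Then $\{y\}\cup S_0\cup\dots\cup S_m$
  has at most $N_j$ points, so the sets
  $\Gamma(y,S_i)\cap(\xi+\rho(x,y)B)$, $0\leq i\leq m$, have a common
  point. By Helly's theorem again, $\Gamma_{j-1}(y)$ meets
  $\xi+\rho(x,y)B$.
\end{proof}

\begin{theorem}
  \label{thr:selection}
  Let $m\geq1$ and $F:M\to\sK_m(X)$.
  \begin{itemize}
  \item[(i)] If $F$ has the $(m+1)^{2m+2}$-point property, then it has
    a $160(m+1)^3$-Lipschitz selection.
  \item[(ii)] For each $\eps>0$, there is $N=N(m,\eps)$ such that the
    $N$-point property implies that $F$ has a $(\sqrt n+\eps)$-core
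    and a $\sqrt{2n}\,(\sqrt n+\eps)$-Lipschitz selection. If $M$ is a
    subset of the line, then $F$ has a $(\sqrt n+\eps)$-Lipschitz
    selection.
  \end{itemize}
\end{theorem}
\begin{proof}
  The Steiner point of $K\in\sK_m(X)$ is $\St(K)=\mathbf{E}(s_K(g)g)$,
  where $g$ is a standard Gaussian vector in a finite-dimensional
  linear subspace containing $K$. It belongs to $K$ and does not
  depend on the subspace, see \cite{schn14}. Any two sets
  $K,K'\in\sK_m(X)$ lie in a subspace of dimension at most $2n$. Thus,
  for each unit vector $v$,
  \begin{displaymath}
    \langle\St(K)-\St(K'),v\rangle
    \leq\rho_H(K,K')\,\mathbf{E}\big(\|g\|\,|\langle g,v\rangle|\big)
    \leq\sqrt{2n}\,\rho_H(K,K')\,.
  \end{displaymath}
  The Steiner point of a $\gamma$-core is therefore a
  $\sqrt{2n}\,\gamma$-Lipschitz selection. Since
  $N_{2m+2}\leq(m+1)^{2m+2}$, statement (i) follows from
  Lemma~\ref{lemma:helly} and Theorem~\ref{thr:poly}. For (ii), use
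  Theorem~\ref{thr:sharp} instead.

  On a finite subset of the line, a $\gamma$-core has a
  $\gamma$-Lipschitz selection, obtained by choosing the values from
  left to right. The compactness of $\prod_xF(x)$ extends this to all
  subsets of the line.
\end{proof}

\begin{example}
  \label{ex:sharp}
  The constant $\sqrt n$ cannot be reduced, however large $N$ is. Let
  $q>2N+1$ be an integer and $M=q^{-n}\Z\cap[0,1]$. Let $F(x)$ consist
  of all $\xi\in[-1,1]^n\subset X$ such that
  \begin{displaymath}
    \xi_i=(-1)^jq^{-i}\qquad\text{whenever }\;x=jq^{-i},\;j\in\Z\,.
  \end{displaymath}
  The last coordinate is prescribed at all points, so that $\dim
  F(x)\leq n-1\leq m$. If a selection $f$ is extended to $[0,1]$
  piecewise linearly, then $\int_0^1|f_i'|\geq2$ for each $i$, whence
  $\int_0^1\|f'\|\geq2\sqrt n$. Thus, each selection, and so each
  core, has the Lipschitz constant at least $2\sqrt n$.

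  Let $S\subset M$ have at most $N$ points. Denote by $I_i$ the union
  of the intervals of length $q^{-i}$ centred at the points of $S\cap
  q^{-i}\Z$. The measure of $J_i=\bigcup_{j>i}I_j$ is at most
  $Nq^{-i}/(q-1)$. Hence there is a piecewise linear function $f_i$
  that vanishes outside $I_i$, takes the prescribed values at the
  centres, is monotone on each half of each interval, has zero
  derivative almost everywhere on $J_i$, and satisfies
  \begin{displaymath}
    |f_i'|\leq\Big(\frac12-\frac{N}{q-1}\Big)^{-1}\,.
  \end{displaymath}
  At almost every point, at most one of the derivatives $f_i'$ is
  non-zero. Therefore $(f_1,\dots,f_n)$ is a selection on $S$ whose
  Lipschitz constant obeys the same bound, and this bound tends to $2$
  as $q\to\infty$. After rescaling the metric, we see that $\sqrt n$
  is optimal in Theorem~\ref{thr:selection}(ii) for cores and for
  selections on the line. By Lemma~\ref{lemma:helly}, it is also
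  optimal in Theorem~\ref{thr:sharp}.
\end{example}

\begin{remark}
  By John's theorem, the selections in Theorem~\ref{thr:selection}
  exist for an arbitrary norm on $\R^m$ if the constants are
  multiplied by $\sqrt m$. We do not obtain a polynomial constant for
  the sharp number $2^n$ of points, nor for $m$-dimensional sets in a
  general Banach space. For selections on general metric spaces and
  large $N$, a gap between $\sqrt n$ and $\sqrt2\,n$ remains.
\end{remark}

\section{Approximants that are not Lipschitz}
\label{sec:counterexample}

Corollary~\ref{cor:sandwich} shows that an approximant is contained in
a core. The conjecture of \cite{shv22} asserts that an approximant is
itself a core. We begin with a planar construction, in which no
assumption on selections is made.

\begin{lemma}
  \label{lemma:plane}
  Let $k\geq1$ and $\lambda_1,\dots,\lambda_k,\gamma>0$. There exist a
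  finite metric space $M$, a map $E:M\to\sK_2(\R^2)$ and points
  $v_+,v_-\in M$ such that $E^{[k]}(v_+)$ and $E^{[k]}(v_-)$ are
  singletons at a distance greater than $\gamma\rho(v_+,v_-)$.
\end{lemma}
\begin{proof}
  Call an index $i$ \emph{tight} if $\lambda_i\leq\lambda_{i'}$ for
  all $i'>i$. Let $\mu_1\leq\dots\leq\mu_l$ be the values of
  $\lambda_i$ at the successive tight indices. The index $k$ is tight.
  If $i$ is not tight and the next tight index is the $j$th one, then
  $\lambda_i>\mu_j$. Fix $\mu_{l+1}>\max(\gamma,\mu_l)$.

  Let $M$ be the vertex set of the complete binary tree of height
  $l+1$. The height of a vertex $v$ is denoted by $h(v)$, the leaves
  having height zero. Edges between the heights $j-1$ and $j$ have
  length $\eps^j$, and $\rho$ is the path metric. The constants in
  $O(\cdot)$ below do not depend on $\eps$. Let $e_1,e_2,e_3,\dots$
  alternate between two orthonormal vectors. Define $p:M\to\R^2$ by
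  placing the root at the origin and the two children of a vertex $v$
  of height $j$ at
  \begin{displaymath}
    p(v)\pm\mu_j\eps^je_j\,.
  \end{displaymath}
  Note that $p$ is $\mu_j$-Lipschitz along each path that does not
  rise above the height $j$. For $0\leq j\leq l$, put
  \begin{displaymath}
    T_j=\{p(w):\;h(w)>j\}\,,\qquad
    A_j(v)=
    \begin{cases}
      \{p(v)\}, & h(v)\leq j\,,\\
      T_j, & h(v)>j\,,
    \end{cases}
  \end{displaymath}
  so that $A_j\subset A_{j-1}$. Let $E(v)=\conv A_0(v)$.

  We claim that, for $1\leq j\leq l$, all $v,w\in M$ and all
  sufficiently small $\eps$,
  \begin{align}
    \label{eq:tight}
    A_j(v)&\subset A_{j-1}(w)+\mu_j\rho(v,w)B\,,\\
    \label{eq:loose}
    A_{j-1}(v)&\subset A_{j-1}(w)+(\mu_j+O(\eps^2))\rho(v,w)B\,.
  \end{align}
  Let $\xi\in A_{j-1}(v)$. First assume that $h(w)\geq j$, so that
  $A_{j-1}(w)=T_{j-1}$. If $h(v)\geq j$, then $\xi\in T_{j-1}$.
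  Otherwise, $\xi=p(v)$, and the path from $v$ to $w$ passes through
  the ancestor $v'$ of $v$ of height $j$. Then $p(v')\in T_{j-1}$ and
  $\|\xi-p(v')\|\leq\mu_j\rho(v,w)$. Both inclusions hold in this
  case.

  Now let $h(w)<j$, so that $A_{j-1}(w)=\{p(w)\}$. If the path from
  $v$ to $w$ stays below the height $j$, then both inclusions are
  clear. Otherwise, each end-point of height less than $j-1$ can be
  replaced by its ancestor of height $j-1$, since this ancestor lies
  on the path and $p$ is $\mu_j$-Lipschitz on the removed part. Thus,
  assume that $h(w)=j-1\leq h(v)$ and $v\neq w$. Let $\kappa=2$ if
  $h(v)=j-1$ and $\kappa=1$ otherwise. Then
  \begin{displaymath}
    \xi-p(w)=ae_j+be_{j+1}+O(\eps^{j+2})\,,\qquad
    |a|\leq\kappa\mu_j\eps^j,\quad b=O(\eps^{j+1})\,.
  \end{displaymath}
  Since $e_j$ and $e_{j+1}$ are orthogonal,
  \begin{equation}
    \label{eq:second}
    \|\xi-p(w)\|\leq\kappa\mu_j\eps^j+O(\eps^{j+2})\,.
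  \end{equation}
  As $\rho(v,w)\geq\kappa\eps^j$, this proves \eqref{eq:loose}. If the
  path rises above the height $j$, then
  $\rho(v,w)\geq\kappa\eps^j+\eps^{j+1}$, and \eqref{eq:second} also
  proves \eqref{eq:tight}. If it does not, then $A_j(v)=\{p(v)\}$, and
  \eqref{eq:tight} follows from the Lipschitz property of $p$.

  Let $j(i)$ be the number of tight indices not exceeding $i$, and fix
  a sufficiently small $\eps$. By induction on $i$, we have
  $A_{j(i)}\subset E^{[i]}$: a tight step uses \eqref{eq:tight} and
  any other step uses \eqref{eq:loose}. On the other hand,
  $E^{[i]}(v)\subset\{p(v)\}$ if $h(v)\leq j(i)$. Indeed, this is true
  for the leaves. At the $j$th tight step, the set at a vertex $v$ of
  height $j$ is placed inside the two discs of radius $\mu_j\eps^j$
  centred at $p(v)\pm\mu_j\eps^je_j$, whose only common point is
  $p(v)$.

  Hence $E^{[k]}(v_\pm)=\{p(v_\pm)\}$ for the two children $v_\pm$ of
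  the root. It remains to note that
  $\|p(v_+)-p(v_-)\|=\mu_{l+1}\rho(v_+,v_-)$.
\end{proof}

One more dimension suffices to supply a constant selection without
destroying the example.

\begin{theorem}
  \label{thr:counter}
  Let $k\geq1$ and $\lambda_1,\dots,\lambda_k,\gamma>0$. There exist a
  finite metric space $M$ and a map $F:M\to\sK_3(\R^3)$ such that all
  sets $F(x)$ have a common point, and $F^{[k]}$ is not
  $\gamma$-Lipschitz.
\end{theorem}
\begin{proof}
  Take $M$, $E$ and $v_\pm$ from Lemma~\ref{lemma:plane}, and write
  $E^{[k]}(v_\pm)=\{p_\pm\}$. For $R>0$, consider the cones with a
  common apex
  \begin{displaymath}
    F_R(x)=\conv\big((E(x)\times\{0\})\cup\{(0,0,R)\}\big)\,,
  \end{displaymath}
  and denote their approximants by $(F_R)^{[i]}$. By monotonicity,
  $(p_+,0)\in(F_R)^{[k]}(v_+)$.

  If points $\xi_R\in(F_R)^{[i]}(x)$ converge to
  $(\eta,\tau)\in\R^2\times\R$ along a sequence $R\to\infty$, then
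  $\eta\in E^{[i]}(x)$. For $i=0$ this holds, since the section of
  $F_R(x)$ at the height $\tau$ is $(1-\tau/R)E(x)$. For $i\geq1$ and
  $y\in M$, choose points of $(F_R)^{[i-1]}(y)$ within distance
  $\lambda_i\rho(x,y)$ of $\xi_R$ and pass to a convergent
  subsequence. By induction, $\eta\in
  E^{[i-1]}(y)+\lambda_i\rho(x,y)B$, as required.

  If $(F_R)^{[k]}$ were $\gamma$-Lipschitz for all $R$, there would be
  points of $(F_R)^{[k]}(v_-)$ within distance $\gamma\rho(v_+,v_-)$
  of $(p_+,0)$. A limit point of them has the form $(p_-,\tau)$, so
  that $\|p_+-p_-\|\leq\gamma\rho(v_+,v_-)$. This contradicts
  Lemma~\ref{lemma:plane}.
\end{proof}

The map in Theorem~\ref{thr:counter} has the $N$-point property for
all $N$, and its approximants do not change if $\R^3$ is embedded in a
larger Hilbert space.

\begin{corollary}
  Shvartsman's conjecture fails for every $m\geq3$ in every Hilbert
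  space of dimension at least three. It remains false if the number of
  refinements and the number of points in its hypothesis are replaced
  by arbitrary functions of $m$.
\end{corollary}

\begin{remark}
  The conjecture holds for $m=1$ and in the plane by \cite{shv22}, so
  the dimension of the space in Theorem~\ref{thr:counter} is the
  smallest possible. The example does not decide whether the
  approximants become Lipschitz for two-dimensional sets in spaces of
  higher dimension.
\end{remark}

\end{document}
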